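# Weyl's law, completeness and the basis property for arbitrary two-point boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ordinary differential operators with summable complex coefficients and arbitrary two-point boundary conditions. For Dirac-type systems of any size, and for Sturm–Liouville operators, the root functions are complete if and only if the eigenvalues obey Weyl's law. This gives explicit criteria for all Sturm–Liouville problems and for the irregular $2\times2$ problem of Kosarev and Shkalikov. For Dirac-type systems and for scalar equations of every order, the root functions form a basis with parentheses if and only if the boundary conditions are Birkhoff regular. In higher order Weyl's law still implies completeness, but a positive density of eigenvalues does not.

## 1. Introduction

### Setting

We consider two kinds of problems $\ell y=\lambda y$, $U(y)=0$ on $[0,1]$. In both, $C$ and $D$ are $n\times n$ matrices with $\operatorname{rank}(C\ D)=n$.

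**(S) Systems** $y'=(\lambda A+B)y$. Here
$$\ell y=A^{-1}(y'-By),\qquad A=\operatorname{diag}(\omega_1a_1,\dots,\omega_na_n),\qquad U(y)=Cy(0)+Dy(1).$$
The $\omega_j$ are constants of modulus one, $a_j\in L^1$ is positive a.e., and $B=(b_{jk})\in L^1$. Put $\nu=1$, $X_p=\bigoplus_jL^p(a_j\,dx)$ and $\mathcal W=W^{1,1}([0,1];\mathbb C^n)$.

**(E) Scalar equations** of order $n\ge2$. Here
$$\ell y=y^{(n)}+\sum_{k=2}^nq_ky^{(n-k)},\qquad q_k\in L^1,\qquad U(y)=C\hat y(0)+D\hat y(1),$$
where $\hat y=(y,\dots,y^{(n-1)})^T$. Put $\nu=n$, $a_j=1$, $X_p=L^p$ and $\mathcal W=W^{n,1}$, and let the $\omega_j$ be the $n$-th roots of unity.

We call a problem *hyperbolic* if every $\omega_j$ is $\pm1$. The hyperbolic problems are the Dirac-type systems and the Sturm–Liouville equation.

The operator $L$ in $X_p$ is $\ell$ on the domain $\{y\in\mathcal W:\ell y\in X_p,\ U(y)=0\}$. The linear span $\mathcal R$ of its root functions (eigenfunctions and associated functions) does not depend on $p$.

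Let $Y(x,\lambda)$ be the fundamental matrix with $Y(0,\lambda)=I$. Write $\lambda=\rho^\nu$ and
$$\Delta(\rho)=\det\bigl(C+DY(1,\rho^\nu)\bigr),\qquad H(\rho)=\sum_j\max(\operatorname{Re}\rho\omega_j,0)\int_0^1a_j .$$
The zeros of $\Delta$ are the $\nu$-th roots of the eigenvalues. Let $N(r)$ count them, with multiplicity, in $|\rho|\le r$. **Weyl's law** is the statement
$$\Delta\not\equiv0\qquad\text{and}\qquad \lim_{r\to\infty}\frac{N(r)}r=\frac1\pi\sum_j\int_0^1a_j .$$

In case (E) we normalize the boundary forms by taking linear combinations, so that
$$U_i(y)=\alpha_iy^{(k_i)}(0)+\beta_iy^{(k_i)}(1)+\text{lower-order terms}$$
with linearly independent leading parts. Put $C_\infty=(\alpha_i\omega_j^{k_i})$ and $D_\infty=(\beta_i\omega_j^{k_i})$. In case (S) put $k_i=0$, $C_\infty=C$ and $D_\infty=D$.

Let $\delta(\rho)=\min_j|\operatorname{Re}\rho\omega_j|$. When $\delta(\rho)>0$, let $P_\pm$ be the projection onto the coordinates with $\pm\operatorname{Re}\rho\omega_j>0$. The boundary conditions are **regular**, in the sense of Birkhoff and Birkhoff–Langer, if
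$$M_\infty=C_\infty P_-+D_\infty P_+$$
is invertible whenever $\delta(\rho)>0$.

The root functions form a **basis with parentheses** in $X_p$ if $\Delta\not\equiv0$ and the spectrum splits into finite sets $\Lambda_1,\Lambda_2,\dots$ whose Riesz projections satisfy $f=\sum_kQ_{\Lambda_k}f$ for all $f\in X_p$. The size, shape and order of these sets are unrestricted. For $\Delta\not\equiv0$ this covers every unconditional basis of root functions, and every Schauder basis that lists the root functions of each eigenvalue consecutively.

### Previous results

*Completeness.* Marchenko [13] proved completeness for nondegenerate Sturm–Liouville conditions, Shkalikov [16] for irregular separated conditions in case (E), and Malamud and Oridoroga [12] for weakly regular systems. For Dirac-type systems, weak regularity is the same as regularity. Lunyov and Malamud [7] proved, for constant $A$, that a bound $|\Delta|\ge c|\rho|^{-s}e^{H}$ on suitable rays is sufficient.

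For irregular Dirac-type problems, such bounds have been derived from endpoint values and derivatives of $B$ [4, 7, 9, 12], and from power asymptotics of its primitives [11]. The paper [9] also gives a criterion for one family of boundary conditions when $B$ is analytic. Kosarev and Shkalikov [5] point out that for the conditions $y_1(0)=y_2(1)=0$ only a sufficient condition is known, in contrast to the Regge problem.

For degenerate Sturm–Liouville conditions, sufficient conditions of the same kind are due to Malamud and to Makin; see [10, §5.2]. That survey also reports a criterion of Biyarov [2] for continuous potentials and $\beta^2\ne1$, in the notation of Theorem 2 below.

*Bases.* Regularity implies an unconditional basis with parentheses in $X_2$. This is due to Shkalikov [17] in case (E), and to Savchuk and Shkalikov [15] for the $2\times2$ Dirac system. For Dirac-type systems with separated weights, see [8, 18].

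In the converse direction, Minkin [14] showed in case (E) that an unconditional basis forces regularity if the multiplicities are bounded (see [10, §5.3]). Makin excluded bases for degenerate Sturm–Liouville problems under a growth restriction on the multiplicities. He lists the general case as unsolved [10, §5.6].

### New results

**Theorem 1.** *For a hyperbolic problem and $1\le p<\infty$, the following are equivalent.*

*(a) The root functions are complete in $X_p$.*

*(b) Weyl's law holds.*

*(c) $\limsup_{t\to+\infty}t^{-1}\log|\Delta(\pm t)|=H(\pm1)$ for both signs.*

*If these conditions fail, the closure of $\mathcal R$ has infinite codimension. For fixed $U$ and $\omega_j$, whether they hold depends only on the coefficients in arbitrarily small neighbourhoods of $0$ and $1$.*

No smoothness, ordering or separation of the weights is assumed. The adjoint of a hyperbolic problem in $X_2$ is hyperbolic and has the conjugate spectrum. Hence $L$ is complete if and only if $L^*$ is.

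For $n=2$, let $c_1,\dots,c_4$ be the columns of $(C\ D)$ and put $J_{ik}=\det(c_i,c_k)$. Put $\sigma_{jk}(x)=0$ if $b_{jk}$ vanishes a.e. near $x$, and $\sigma_{jk}(x)=1$ otherwise.

**Theorem 2.** *(a) Let $A=\operatorname{diag}(a_1,-a_2)$. The problem $y_1(0)=y_2(1)=0$ has a complete system of root functions if and only if*
$$0\in\operatorname{ess\,supp}b_{12}\qquad\text{and}\qquad1\in\operatorname{ess\,supp}b_{21}.$$
*More generally, if $J_{13}J_{24}=0$, completeness is equivalent to the pair of inequalities*
$$|J_{23}|+|J_{13}|\sigma_{12}(0)+|J_{24}|\sigma_{21}(1)+|J_{14}|\sigma_{12}(0)\sigma_{21}(1)>0,$$
$$|J_{14}|+|J_{24}|\sigma_{21}(0)+|J_{13}|\sigma_{12}(1)+|J_{23}|\sigma_{21}(0)\sigma_{12}(1)>0.$$

*(b) Let $\ell y=y''-qy$ with $q\in L^1$. The root functions are incomplete in exactly two cases:*

- *the boundary conditions are the Cauchy conditions at one endpoint;*
- *they are equivalent to $y(0)+\beta y(1)=y'(0)-\beta y'(1)=0$ with $\beta\ne0$, and $q(x)=q(1-x)$ a.e. on some interval $(0,\varepsilon)$.*

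**Theorem 3.** *For any problem (S) or (E) and $1<p<\infty$, if the root functions form a basis with parentheses in $X_p$, then the boundary conditions are regular. For Dirac-type systems and for all scalar equations, the following are equivalent: regularity; a basis with parentheses in $X_2$; an unconditional basis with parentheses in $X_2$.*

**Theorem 4.** *(a) For any problem (S) or (E), Weyl's law implies completeness in every $X_p$, $1\le p<\infty$. So does the bound $\log|\Delta|\ge H-o(|\rho|)$ on finitely many rays on which $\delta>0$ and which cut the plane into angles smaller than $\pi$.*

*(b) Let $\omega=e^{2\pi i/11}$. The problem*
$$y^{(11)}=\lambda y,\qquad y^{(k)}(0)=(\omega^{3k}+\omega^{4k})\,y^{(k)}(1),\quad 0\le k\le10,$$
*has discrete spectrum with $N(r)\sim cr$, $c>0$. Its root functions are incomplete in every $L^p$.*

Theorem 1 does not extend to higher order. The problem $y'''=\lambda y$, $y(0)=y'(0)=y(1)=0$ is complete by [16], yet $N(r)\sim3\sqrt3\,r/(2\pi)$, which is less than the Weyl value $3r/\pi$. We do not claim a completeness criterion outside the hyperbolic class.

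### Facts from function theory

We use the following classical results; see [6], and [3, Theorems 9 and 10] for (F2).

**(F1)** If a quotient of two entire functions of exponential type is entire, it has exponential type.

**(F2)** For $F$ bounded and analytic in $\operatorname{Re}\rho\ge R$, define its decay rate
$$\tau(F)=-\limsup_{t\to+\infty}t^{-1}\log|F(t)|\in[0,\infty].$$
Then $\tau(F)<\infty$ unless $F\equiv0$, and $\tau(F_1F_2)=\tau(F_1)+\tau(F_2)$. If $0\le\gamma\le\tau(F)$, then $|F(\rho)|\le e^{-\gamma(\operatorname{Re}\rho-R)}\sup|F|$.

**(F3)** (Cartwright–Levinson.) Let $F\not\equiv0$ be entire, of exponential type, and polynomially bounded on the imaginary axis. Then $F$ has $(h_++h_-)r/\pi+o(r)$ zeros in $|\rho|\le r$, where $h_\pm=\limsup_{t\to+\infty}t^{-1}\log|F(\pm t)|$.

We also use $\tau$ for polynomially bounded functions. For a vector, $\tau$ is the minimum over the entries.

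## 2. The basic estimate

For $|\rho|\ge1$ the equation $(\ell-\lambda)y=f$ can be written as
$$z'=(\rho A+B_\rho)z+h,\qquad |B_\rho(x)|\le b(x),\quad b\in L^1. \tag{1}$$
In case (S) take $z=y$, $B_\rho=B$ and $h=Af$. In case (E) define $z$ by $y^{(k)}=\sum_j(\rho\omega_j)^kz_j$ for $0\le k<n$. Then $A=\operatorname{diag}(\omega_j)$ and
$$h_j=\tfrac1n(\rho\omega_j)^{1-n}f,\qquad (B_\rho)_{ji}=-\tfrac1n(\rho\omega_j)^{1-n}\sum_kq_k(\rho\omega_i)^{n-k}.$$
In both cases we write $y=\Pi z$, so that $\Pi z$ is $z$ or $\sum_jz_j$. The boundary forms become
$$U_\rho(y):=\operatorname{diag}(\rho^{-k_i})\,U(y)=C_\rho z(0)+D_\rho z(1).$$
Here $(C_\rho\ D_\rho)$ is a polynomial in $1/\rho$. Its constant term $(C_\infty\ D_\infty)$ has rank $n$.

For $h=0$, Gronwall's inequality gives
$$|z(x)|\le|z(0)|\exp\int_0^x\bigl(b+\max_ja_j\operatorname{Re}\rho\omega_j\bigr). \tag{2}$$
So $\Delta$ has exponential type. For a hyperbolic problem it is polynomially bounded on the imaginary axis.

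Put
$$\Gamma z=P_-z(0)+P_+z(1),\qquad e(x,s)=\exp\Bigl(-\frac{\delta(\rho)}2\Bigl|\int_s^x\min_ja_j\Bigr|\Bigr).$$
Since $\min_ja_j>0$ a.e., $e(x,s)\to0$ as $\delta\to\infty$, uniformly on $|x-s|\ge\varepsilon$. Hence for each $g\in L^1$,
$$\sup_x\int_0^1e(x,s)|g(s)|\,ds\to0\qquad(\delta\to\infty). \tag{3}$$

**Lemma 5.** *There is $R\ge1$ such that, for $\rho\in\Omega=\{\delta\ge R\}$, $\xi\in\mathbb C^n$ and $h\in L^1$, equation (1) has a unique solution $z=\Phi\xi+Kh$ with $\Gamma z=\xi$. The operators $\Phi$ and $K$ are analytic in $\rho$, and*
$$|z(x)|\le2\Bigl(e(x,0)|P_-\xi|+e(x,1)|P_+\xi|+\int_0^1e(x,s)|h(s)|\,ds\Bigr). \tag{4}$$
*The analogous statement holds on every subinterval, with the same $R$.*

*Proof.* Put $x_j=0$ if $\operatorname{Re}\rho\omega_j<0$, and $x_j=1$ otherwise. Define
$$\Phi_0(x)=\operatorname{diag}\Bigl(e^{\rho\omega_j\int_{x_j}^xa_j}\Bigr),\qquad (Gh)_j(x)=\int_{x_j}^xe^{\rho\omega_j\int_s^xa_j}h_j(s)\,ds .$$
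The problem is equivalent to $z=\Phi_0\xi+Gh+GB_\rho z$. The kernel of $G$ has norm at most $e(x,s)^2$. By (3), choose $R$ so that $\int e(x,s)b(s)\,ds\le\frac12$ in $\Omega$. Then $GB_\rho$ has norm at most $\frac12$ on $C[0,1]$, which gives existence, uniqueness and analyticity.

Let $m(x)$ be the bracket in (4). Then $|\Phi_0\xi+Gh|\le m$ and $e(x,s)m(s)\le m(x)$. Thus $|v|\le m$ implies $|GB_\rho v|\le m/2$. Summing the Neumann series gives (4). ∎

Define
$$M=C_\rho\Phi(0)+D_\rho\Phi(1),\qquad d=\det M,\qquad Tf=C_\rho(Kh)(0)+D_\rho(Kh)(1),$$
where $h$ corresponds to $f$ as in (1). Both $M(\rho)$ and $T(\rho):X_1\to\mathbb C^n$ are bounded and analytic in $\Omega$. For every $y\in\mathcal W$, with $f=(\ell-\lambda)y$,
$$z=\Phi\,\Gamma z+Kh,\qquad U_\rho(y)=M\,\Gamma z+Tf. \tag{5}$$
We have $\Phi-\Phi_0=GB_\rho\Phi$. So (3) and (4) show that, as $\delta\to\infty$,
$$\|B_\rho\Phi\|_{L^1}\to0,\qquad \Phi(0)-P_-\to0,\qquad\Phi(1)-P_+\to0,\qquad M-M_\infty\to0. \tag{6}$$

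**Lemma 6.** *In $\Omega$ we have $|\Delta(\rho)|\asymp|\rho|^\kappa e^{H(\rho)}|d(\rho)|$ for a fixed integer $\kappa$. For systems, $\kappa=0$.*

*Proof.* Since $\Phi$ is a fundamental matrix of (1), we have $\Delta=c\rho^\kappa d/\det\Phi(0)$ with $c\ne0$. The factor $c\rho^\kappa$ comes from the substitution and from the scaling of $U$.

Let $\Psi(x)$ be the restriction of $P_+\Phi(x)$ to $\operatorname{ran}P_+$. Then $\Psi(1)=I$. Also $\det\Phi(0)=\det\Psi(0)$, because $P_-\Phi(0)=P_-$.

For $\xi\in\operatorname{ran}P_+$, Lemma 5 on $[0,x]$ gives $|\Phi(x)\xi|\le2|\Psi(x)\xi|$. So $\Psi(x)$ is invertible, and $\Psi'\Psi^{-1}$ differs from $\rho A|_{\operatorname{ran}P_+}$ by a matrix of norm at most $2b$. Liouville's formula now gives $\log|\det\Psi(0)|=-H(\rho)+O(1)$. ∎

For a hyperbolic problem, $\Omega=\{|\operatorname{Re}\rho|\ge R\}$. Let $\tau_\pm\ge0$ be the decay rate of $d(\pm\rho)$. By Lemma 6, the upper limits in Theorem 1(c) equal $H(\pm1)-\tau_\pm$. Since $H(1)+H(-1)=\sum_j\int a_j$, (F3) gives
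$$\text{(b)}\iff\text{(c)}\iff\tau_+=\tau_-=0. \tag{7}$$

## 3. Weyl's law implies completeness

We prove Theorem 4(a), which contains the implication (b)⇒(a) of Theorem 1. We follow Keldysh's scheme, but apply the resolvent only to functions vanishing near the endpoints. This gains an exponential factor, which absorbs any subexponential loss in $\Delta$.

Let $\mu$ be a continuous linear functional on $C[0,1]$ (vector-valued functions in case (S)) that vanishes on $\mathcal R$. Let $\varphi\in C_c^\infty(0,1)$. We show that $\mu(\varphi)=0$. By Hahn–Banach, $\varphi$ is then a uniform limit of elements of $\mathcal R$, and completeness in $X_p$ follows.

Choose $\lambda_0$ outside the spectrum and put $f=(\ell-\lambda_0)\varphi\in X_1$. The function $u(\lambda)=(L-\lambda)^{-1}f$ is meromorphic with values in $\mathcal W$. The coefficients of its principal parts are root functions. Hence
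$$F(\rho)=\mu\bigl(u(\rho^\nu)\bigr)$$
is entire. Variation of constants, Cramer's rule and Gronwall's inequality show that $\Delta F$ has exponential type. By (F1), so does $F$.

For $y=u(\lambda)$, formula (5) gives $z=Kh-\Phi M^{-1}Tf$. Since $f$ vanishes near both endpoints, (4) gives $|Tf|\lesssim e^{-c\delta}$ for some $c>0$. By (3) and (4), $\|Kh\|_\infty\to0$ as $\delta\to\infty$. Therefore
$$|F(\rho)|\lesssim o(1)+\frac{e^{-c\delta(\rho)}}{|d(\rho)|}\qquad(\delta(\rho)\to\infty). \tag{8}$$

Under the hypothesis on rays, Lemma 6 and (8) show that $F\to0$ along them. Then $F\equiv0$ by the theorems of Phragmén–Lindelöf and Liouville.

Now assume Weyl's law. The mean of $H$ over $|\rho|=r$ is $\frac r\pi\sum_j\int a_j$, so Jensen's formula gives
$$\int_0^{2\pi}(\log|\Delta|-H)(re^{i\theta})\,d\theta=o(r).$$
The arcs outside $\Omega$ have total angle $O(1/r)$, and the integrand is bounded above by $O(r)$. Lemma 6 and the boundedness of $d$ therefore give
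$$\int_{re^{i\theta}\in\Omega}\log^+\frac1{|d(re^{i\theta})|}\,d\theta\le\eta(r)^2r,\qquad\eta(r)\to0.$$
We may enlarge $\eta$ so that $\eta(r)r\to\infty$. Outside a set of angles of measure $O(\eta(r))$ we have both $c\delta\ge2\eta r$ and $|d|\ge e^{-\eta r}$. By (8), $F\to0$ uniformly outside this set.

Let $S(r)=\max_{|\rho|\le r}\log^+|F|$. Poisson's inequality gives
$$S(r/2)\le O(\eta(r))\,S(r)\le\tfrac14S(r)$$
for large $r$. Since $S(r)=O(r)$, we get $S(r)\le4^{-k}S(2^kr)\to0$ as $k\to\infty$. So $F$ is bounded, hence constant, and the constant is zero.

In both cases $\mu(\varphi)=\mu(u(\lambda_0))=0$. ∎

## 4. Completeness implies Weyl's law

We now finish the proof of Theorem 1. Suppose (b) fails. By (7) one of $\tau_\pm$ is positive. The two cases are treated identically, so assume $\tau_+>0$ and work in $\operatorname{Re}\rho\ge R$. Since $X_p$ embeds continuously and densely in $X_1$, it suffices to prove that the closure of $\mathcal R$ has infinite codimension in $X_1$.

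**An approximate left null vector.** There are a bounded analytic row $w(\rho)$ and a finite number $\gamma$ with
$$\tau(w)<\gamma\le\tau(wM). \tag{9}$$
If $d\not\equiv0$, take $\gamma=\tau_+$. The adjugate matrix satisfies $(\operatorname{adj}M)M=dI$, and
$$\tau(\det\operatorname{adj}M)=\tau(d^{n-1})=(n-1)\gamma<n\gamma .$$
So some row $w$ of $\operatorname{adj}M$ has $\tau(w)<\gamma$. If $d\equiv0$, Cramer's rule gives a nonzero row $w$, polynomial in the entries of $M$, with $wM=0$. Then any $\gamma>\tau(w)$ will do.

**A closed subspace containing $\mathcal R$.** Write $F_1\sim F_2$ if $\tau(F_1-F_2)\ge\gamma$. The map $\Theta f=wTf$ is bounded from $X_1$ to the bounded analytic functions on the half-plane. By the inequality in (F2), the subspace
$$Z=\{f\in X_1:\Theta f\sim0\}$$
is closed. For fixed $y\in\mathcal W$, the vector $\Gamma z$ is a polynomial in $1/\rho$. Multiplying the second identity in (5) by $w$ gives
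$$wU_\rho(y)\sim\Theta(\ell y)-\rho^\nu\Theta y. \tag{10}$$
For $y\in\operatorname{dom}L$ and $\zeta\in\mathbb C$ this says $\Theta(L-\zeta)y\sim(\rho^\nu-\zeta)\Theta y$. Consequently
$$y\in Z\iff(L-\zeta)y\in Z. \tag{11}$$
Induction along Jordan chains gives $\mathcal R\subset Z$.

**The codimension of $Z$.** If $Z=X_1$, then (10) gives $wU_\rho(y)\sim0$ for all $y\in\mathcal W$. Choosing $U(y)$ to be the $i$-th unit vector gives $\rho^{-k_i}w_i\sim0$ for each $i$. This contradicts (9), so $Z\ne X_1$.

Suppose $X_1/Z$ is finite-dimensional. The dense subspace $\operatorname{dom}L$ then maps onto it. By (11), $L$ induces an operator on $X_1/Z$ that has no eigenvalue. This is impossible, so $Z$ has infinite codimension.

**Locality.** Let a second problem, marked by a tilde, have the same $U$ and $\omega_j$ and the same coefficients near $0$ and $1$. Choose a smooth $\chi$ that equals $1$ near the endpoints and is supported where the coefficients agree.

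The function $z=\chi\Phi\xi-\tilde\Phi\xi$ has $\Gamma z=0$ and solves the second equation with $h=\chi'\Phi\xi$. By (4), $h$ is $O(e^{-c\delta})$, and hence so is $z$. Thus $\Phi-\tilde\Phi$ is exponentially small at both endpoints, and $d-\tilde d$ is exponentially small. So $\tau_\pm=0$ if and only if $\tilde\tau_\pm=0$. Theorem 1 is proved. ∎

If the $a_j$ are bounded, unweighted $L^p$ embeds densely in $X_1$, so the theorem holds in that space too.

## 5. Proof of Theorem 2

Let $n=2$, $\omega_1=1$, $\omega_2=-1$ and $A_j(x)=\int_0^xa_j$. We call a function *negligible* if it is $O(e^{-c\rho})$ for some $c>0$ as $\rho\to+\infty$. Put $r_0=\Phi_{12}(0)$ and $r_1=\Phi_{21}(1)$. Both tend to $0$ by (6).

The first column of $\Phi$ equals $(1,r_1)^T$ at $1$ and is negligible at $0$. The second column, which we call $\psi$, equals $(r_0,1)^T$ at $0$ and is negligible at $1$.

Lemma 5 on $[x,1]$ gives $|\psi(s)|\le2e(s,x)|\psi_2(x)|$ for $s\ge x$. Hence $\psi_2'/\psi_2=-\rho a_2+O(b)$. Also $|\psi_1(x)|\le\int_x^1b|\psi|=o(|\psi_2(x)|)$ by (3). Therefore
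$$\psi_2(x)=O(e^{-\rho A_2(x)}),\qquad\psi_1(x)=o(e^{-\rho A_2(x)})\qquad(\rho\to+\infty). \tag{12}$$

The two uniqueness arguments below follow Bennewitz's proof [1] of Simon's local Borg–Marchenko theorem [19].

### Systems

**Lemma 7.** *The function $r_0$ is negligible if and only if $\sigma_{12}(0)=0$. The function $r_1$ is negligible if and only if $\sigma_{21}(1)=0$.*

*Proof.* If $b_{12}=0$ on $(0,x)$, then $\psi_1(x)=r_0\exp\int_0^x(\rho a_1+b_{11})$. Since $\psi_1$ is bounded, $r_0$ is negligible.

Conversely, let $r_0=O(e^{-c\rho})$, and fix $x$ with $A_1(x)+A_2(x)<c$. Consider the entire function of exponential type
$$g(\rho)=e^{\rho A_2(x)}Y_{12}(x,\rho).$$
By (2) it is bounded for $\operatorname{Re}\rho\le0$. Since $Y_{12}=\psi_1-r_0Y_{11}$, estimates (2) and (12) show that $g\to0$ as $\rho\to+\infty$. Phragmén–Lindelöf in the two right quadrants and Liouville's theorem give $g\equiv0$.

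Thus $Y_{12}(x,0)=0$ for all small $x$. The differential equation gives $b_{12}Y_{22}=0$ there, and $Y_{22}(0,0)=1$. So $b_{12}=0$ a.e. near $0$.

The statement about $r_1$ follows by replacing $x$ with $1-x$ and exchanging the components. ∎

Up to a negligible term,
$$-d=\det(r_0c_1+c_2,\ c_3+r_1c_4)=J_{23}+J_{13}r_0+J_{24}r_1+J_{14}r_0r_1 .$$
If $J_{23}\ne0$, this is not negligible. If $J_{23}=0$ and $J_{13}J_{24}=0$, it has one of the forms
$$r_0(J_{13}+o(1))\ \text{ with }J_{13}\ne0,\qquad r_1(J_{24}+o(1))\ \text{ with }J_{24}\ne0,\qquad J_{14}r_0r_1 .$$
By (F2), $r_0r_1$ is negligible exactly when one of its factors is. So, by Lemma 7, the first inequality in Theorem 2(a) is equivalent to $\tau_+=0$.

Replacing $\rho$ with $-\rho$ and exchanging the components shows that the second inequality is equivalent to $\tau_-=0$. Theorem 1 now gives part (a). The conditions $y_1(0)=y_2(1)=0$ are the case in which $J_{14}$ is the only nonzero minor.

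### The Sturm–Liouville equation

Here $\Delta$ is even, so $\tau_-=\tau_+$. Since $|B_\rho|\lesssim|q|/|\rho|$, the proof of (6) gives $r_0,r_1=o(1/\rho)$.

Divide the second column of $\Phi$ by $1+r_0$ and the first by $1+r_1$. We obtain solutions $\phi_0,\phi_1$ with
$$\phi_0(0)=\phi_1(1)=1,\qquad\phi_0'(0)=-m_0,\qquad\phi_1'(1)=m_1,\qquad m_i=\rho\,\frac{1-r_i}{1+r_i}=\rho+o(1).$$
Their data at the opposite endpoints are negligible. By Theorem 1, the root functions are incomplete exactly when
$$\det(c_1-m_0c_2,\ c_3+m_1c_4)=J_{13}+J_{14}m_1-J_{23}m_0-J_{24}m_0m_1$$
is negligible. This forces, in turn, $J_{24}=0$, $J_{14}=J_{23}$ and $J_{13}=0$. The expression then equals $J_{14}(m_1-m_0)$.

If $J_{14}=0$, the rank condition gives $c_1=c_2=0$ or $c_3=c_4=0$. These are the Cauchy problems.

If $J_{14}\ne0$, then $c_3=\beta c_1$ and $c_2=-c_4/\beta$ for some $\beta\ne0$. These are the boundary conditions in the second case of the theorem. It remains to decide when $m_0-m_1$ is negligible.

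Put $\tilde q(x)=q(1-x)$, so that $m_1=\tilde m_0$. If $q=\tilde q$ near $0$, then also $q=\tilde q$ near $1$. The locality argument of §4 shows that $m_0-m_1$ is negligible.

Conversely, suppose $m_0-m_1$ is negligible. Let $u,v$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $0$. Then $\phi_0=u-m_0v$, so
$$u\tilde v-\tilde uv=\phi_0\tilde v-\tilde\phi_0v+(m_0-m_1)v\tilde v .$$
We have $v,\tilde v=O(e^{\rho x}/\rho)$ by (2), and $\phi_0,\tilde\phi_0=O(e^{-\rho x})$ by (12). So for small fixed $x$ the left side tends to $0$ as $\rho\to+\infty$. It is an even entire function of $\rho$, of exponential type and bounded on the imaginary axis. Hence it vanishes identically.

Differentiating $u/v=\tilde u/\tilde v$ in $x$ gives $v^2=\tilde v^2$. So $v=\tilde v$ and $q=\tilde q$ near $0$. ∎

## 6. Proof of Theorem 3

### Regularity is necessary

We prove a stronger statement.

**Proposition 8.** *Let the boundary conditions be irregular and let $1<p<\infty$. Then no sequence of bounded finite-rank projections $Q_k$ in $X_p$ with $Q_kL\subset LQ_k$ converges strongly to the identity.*

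Irregularity produces a continuous family of approximate eigenspaces concentrated at the endpoints. A projection commuting with $L$ cannot have norm $\frac12$ on such a space, and continuity then gives a contradiction. The link between regularity and resolvent bounds goes back to [14].

*Proof.* Fix $\rho_0$ with $|\rho_0|=1$, $\delta(\rho_0)>0$ and $\mathcal N=\ker M_\infty\ne\{0\}$. Let $\rho=t\rho_0$ with $t\to+\infty$. Write $\|\cdot\|$ for the norm of $X_p$, and also for that of $\bigoplus_jL^p(a_j\,dx)$. Put
$$E_t\xi=t^{1/p}\,\Pi\Phi(\cdot,\rho)\xi,\qquad V_t=E_t\mathcal N .$$

*Step 1: norm estimates.* In the variable $\int_0^xa_j$, the $j$-th component of $G$ has an exponential convolution kernel of rate $\asymp t$. Minkowski's inequality gives
$$\|Gh\|\lesssim t^{-1/p}\|h\|_{L^1}. \tag{13}$$
If $h$ corresponds to $f\in X_p$, the inequalities of Hölder and Young give $\|Gh\|_\infty\lesssim t^{1/p-\nu}\|f\|$ and $\|Gh\|\lesssim t^{-\nu}\|f\|$. We also have $\|Kh\|_\infty\le2\|Gh\|_\infty$ and $K=G+GB_\rho K$. With (13) this yields
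$$\|Kh\|_\infty\lesssim t^{1/p-\nu}\|f\|,\qquad\|Kh\|\lesssim t^{-\nu}\|f\|. \tag{14}$$

By (6) and (13), $t^{1/p}\|(\Phi-\Phi_0)\xi\|=o(|\xi|)$. Rescaling at the endpoints shows that $t^{1/p}\|\Pi\Phi_0\xi\|$ converges to a norm on $\mathbb C^n$. In case (E) this uses the linear independence of distinct exponentials on a half-line. Thus $\|E_t\xi\|\asymp|\xi|$ for large $t$.

By (4), $E_t\xi\to0$ uniformly on compact subsets of $(0,1)$. Since $p>1$, it follows that $E_t\xi\to0$ weakly.

*Step 2: approximate eigenfunctions are close to $V_t$.* We claim that for $y\in\operatorname{dom}L$,
$$\operatorname{dist}(y,V_t)\lesssim t^{-\nu}\|(L-\lambda)y\|+o(1)\|y\|. \tag{15}$$
Put $f=(L-\lambda)y$ and $\xi=t^{-1/p}\Gamma z$. By (5) and (14),
$$\|y-E_t\xi\|+|M\xi|\lesssim t^{-\nu}\|f\| .$$
In particular $|\xi|\lesssim\|y\|+t^{-\nu}\|f\|$. By (6),
$$\operatorname{dist}(\xi,\mathcal N)\lesssim|M_\infty\xi|\le|M\xi|+o(|\xi|).$$
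These estimates prove (15).

*Step 3: elements of $V_t$ are close to approximate eigenfunctions.* We claim that for $\xi\in\mathcal N$ there is $y\in\operatorname{dom}L$ with
$$\|y-E_t\xi\|+t^{-\nu}\|(L-\lambda)y\|=o(|\xi|). \tag{16}$$
Let $\phi_{kj}$ be $\Pi$ applied to the $j$-th column of $\Phi(\cdot,k\rho)$, for $k=\pm1,\dots,\pm n$. Then $\ell\phi_{kj}=k^\nu\lambda\phi_{kj}$ and $\|\phi_{kj}\|\lesssim t^{-1/p}$. By (6), their boundary data have limits that span $\mathbb C^{2n}$:

- In case (S), the values $k=\pm1$ give every coordinate vector at either endpoint, with zero at the other.
- In case (E), the data $(\rho^{-i}\phi_{kj}^{(i)})_{i<n}$ tend to $((k\omega_j)^i)_{i<n}$ at one endpoint and to zero at the other. For fixed $j$, the endpoint is determined by the sign of $k$. Vandermonde's determinant shows that these vectors span.

So the vectors $U_\rho(\phi_{kj})$ converge to vectors spanning $\mathbb C^n$. Since $M\xi=o(|\xi|)$, there are numbers $\eta_{kj}=o(|\xi|)$ with $\sum\eta_{kj}U_\rho(\phi_{kj})=M\xi$. The function
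$$y=E_t\xi-t^{1/p}\sum_{k,j}\eta_{kj}\phi_{kj}$$
satisfies the boundary conditions and (16).

*Step 4: continuity.* Suppose $Q_k\to I$ strongly. Then $\|Q_k\|\le c_0$ for some $c_0$. Let $v\in V_t$ be a unit vector, choose $y$ as in (16), and apply (15) to $Q_ky$. Since $(L-\lambda)Q_ky=Q_k(L-\lambda)y$, we get
$$\operatorname{dist}(Q_kv,V_t)\le\varepsilon(t),$$
where $\varepsilon(t)\to0$ does not depend on $k$ or $v$.

Put $g_k(t)=\|Q_k|_{V_t}\|$. This is a continuous function of $t$. Write $Q_kv=v'+v''$ with $v'\in V_t$ and $\|v''\|\le\varepsilon$. Since $Q_k$ is a projection, $Q_kv=Q_kv'+Q_kv''$. Hence
$$g_k\le g_k(g_k+\varepsilon)+c_0\varepsilon\le g_k^2+2c_0\varepsilon .$$
Choose $t_0$ so that $2c_0\varepsilon(t)<\frac14$ for $t\ge t_0$. Then $g_k(t)\ne\frac12$ for all $k$ and all $t\ge t_0$.

For fixed $k$, we have $g_k(t)\to0$ as $t\to\infty$, because $Q_k$ has finite rank and $E_t\xi\to0$ weakly. By continuity, $g_k(t_0)<\frac12$ for every $k$. But strong convergence gives $g_k(t_0)\to1$ as $k\to\infty$, a contradiction. ∎

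Taking $Q_k=Q_{\Lambda_1}+\dots+Q_{\Lambda_k}$ proves the first assertion of Theorem 3.

### Regularity is sufficient

In case (E), Shkalikov's theorem [17] states that regular boundary conditions give an unconditional basis with parentheses in $L^2$. For Dirac-type systems we include a contour-integration proof, since our weights need not satisfy the assumptions of [8, 18].

By (6) and regularity, we can enlarge $R$ so that $|d|\gtrsim1$ in $\Omega$. Then the root functions are complete by Theorem 1. By Lemma 6, all eigenvalues lie in $|\operatorname{Re}\lambda|<R$, and $|\Delta|\gtrsim1$ on the lines $\operatorname{Re}\lambda=\pm R$.

The matrices $Y^{\pm1}$ are bounded in every vertical strip. So the vertical translates of $\Delta$ form a normal family, and none of its limits vanishes identically.

It follows that there are $t_k\in[2k,2k+1]$, $k\in\mathbb Z$, with $|\Delta|\gtrsim1$ on the segments $[-R,R]+it_k$, uniformly in $k$. Otherwise some limit of translates would have a zero on each segment $[-R,R]+it$, $0\le t\le1$, and would vanish identically.

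These segments cut the strip into rectangles. Let $\Lambda_k$ be the set of eigenvalues in the $k$-th rectangle, and let $\mathcal C$ be the union of the boundaries of the rectangles.

Take unit vectors $f,g\in X_2$. Put $Y_0=\exp(\lambda\int_0^xA)$ and $|A|=\operatorname{diag}(a_j)$, and define
$$v(x,\lambda)=\int_0^xY_0(x)Y_0(s)^{-1}A(s)f(s)\,ds,\qquad\psi(x,\lambda)=\int_x^1g(s)^*|A(s)|Y_0(s)Y_0(x)^{-1}\,ds .$$
After a change of variable, each component is the Laplace transform of a function of $L^2$ norm at most one, supported in a fixed bounded interval. Plancherel's theorem and the submean inequality on unit discs give
$$\sup_x\int_{\mathcal C}\bigl(|v(x,\lambda)|^2+|\psi(x,\lambda)|^2\bigr)|d\lambda|\lesssim1. \tag{17}$$

The function $w=(L-\lambda)^{-1}f-v$ satisfies $w'=(\lambda A+B)w+Bv$ and $U(w)=-Dv(1)$. On $\mathcal C$, variation of constants gives
$$\|w\|_\infty\lesssim|v(1,\lambda)|+\int_0^1b(s)|v(s,\lambda)|\,ds .$$
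By (17), this bound has norm $O(1)$ in $L^2(\mathcal C)$. Integrating $(\psi w)'$ over $[0,1]$ gives
$$\langle w,g\rangle=\psi(0)w(0)+\int_0^1\psi B(w+v)\,dx .$$
By (17) and Cauchy–Schwarz, $\int_{\mathcal C}|\langle w,g\rangle|\,|d\lambda|\lesssim1$.

Since $v$ is entire, it contributes nothing to the contour integrals defining the Riesz projections. Hence $\sum_k|\langle Q_{\Lambda_k}f,g\rangle|\lesssim1$, so all finite sums of the $Q_{\Lambda_k}$ are uniformly bounded. The expansion is finite on the dense set $\mathcal R$. It therefore converges unconditionally on all of $X_2$. ∎

## 7. Proof of Theorem 4(b)

**The spectrum.** Substitute $y=\sum_{j\in\mathbb Z_{11}}g_je^{\rho\omega^jx}$ into the boundary conditions. With $S$ the cyclic shift on $\mathbb C^{11}$, we find
$$\Delta(\rho)=\det\bigl(I-(S^3+S^4)\operatorname{diag}(e^{\rho\omega^j})\bigr)=\sum_{J\subset\mathbb Z_{11}}(-1)^{|J|}\mu_J\exp\Bigl(\rho\sum_{j\in J}\omega^j\Bigr),$$
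where the $\mu_J$ are the principal minors of $S^3+S^4$.

Since $11$ is prime, distinct nonempty proper subsets $J$ give distinct nonzero exponents. For $J=\{0,3,7\}$ and its translates, the principal submatrix is a cyclic permutation matrix, so $\mu_J=1$. Thus $\Delta$ is an exponential sum with at least two distinct exponents. By Pólya's theorem (see [6]), $N(r)\sim cr$, where $2\pi c>0$ is the perimeter of the convex hull of the exponents that occur.

**A functional equation.** Every $y\in\mathcal R$ is entire, and $\mathcal R$ is invariant under $y\mapsto y^{(11)}$. So the boundary relations hold for all $k\ge0$. Taylor's formula gives
$$y(\zeta)=y(1+\omega^3\zeta)+y(1+\omega^4\zeta),\qquad\zeta\in\mathbb C. \tag{18}$$

Let $\mathcal T$ be the closed triangle with vertices $0$, $1$ and $(1+i)/2$. The arguments $\theta_1=6\pi/11$ and $\theta_2=8\pi/11$ of $\omega^3$ and $\omega^4$ lie in $(\pi/2,3\pi/4)$. For $0\le s\le1/\sqrt2$, equation (18) expresses $y$ on the two legs of $\mathcal T$ as
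$$y(se^{i\pi/4})=y\bigl(1+se^{i(\pi/4+\theta_1)}\bigr)+y\bigl(1+se^{i(\pi/4+\theta_2)}\bigr),$$
$$y(1+se^{3i\pi/4})=y\bigl(se^{i(3\pi/4-\theta_1)}\bigr)-y\bigl(1+se^{i(3\pi/4+\theta_2-\theta_1)}\bigr).$$

The arguments on the right trace four segments. Each starts at $0$ or $1$ and points strictly into the angle of $\mathcal T$ there. The distance from either of these vertices to the opposite side is $1/\sqrt2$, attained only at the apex. So, apart from its initial point, each segment lies in the open triangle.

The harmonic measure of the base $[0,1]$ in $\mathcal T$ is at least some $\gamma\in(0,1)$ on these segments. To see this, shrink $\mathcal T$ towards the initial point of a segment. By monotonicity in the domain, the harmonic measure along the segment is at least its value at the far end.

**Incompleteness.** Put $\|y\|_{\mathcal T}=\max_{\mathcal T}|y|$ and $\|y\|_I=\max_{[0,1]}|y|$. The maximum principle, the two identities above and the two-constants theorem give
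$$\|y\|_{\mathcal T}\le2\|y\|_I^{\gamma}\,\|y\|_{\mathcal T}^{1-\gamma}.$$
Hence $\|y\|_{\mathcal T}\le2^{1/\gamma}\|y\|_I$ for all $y\in\mathcal R$.

Suppose $\mathcal R$ is dense in $L^1$. The resolvent preserves $\mathcal R$ and maps $L^1$ continuously into $C[0,1]$. So a nonzero $\varphi\in C_c^\infty(0,1)$ is a uniform limit of elements of $\mathcal R$. By the last inequality, these elements converge uniformly on $\mathcal T$.

Thus $\varphi$ extends to a function that is continuous on $\mathcal T$ and holomorphic inside. This extension vanishes on a boundary interval, so it is identically zero, a contradiction. ∎
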